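\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vp}{\varphi}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\rf}{\mathsf{ref}}
\newcommand{\Amf}{\mathfrak{A}}
\newcommand{\Bmf}{\mathfrak{B}}
\newcommand{\Gmf}{\mathfrak{G}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}

\title{Short Proofs for Conservative Extensions in\\ Guarded and Two-Variable Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Jung, Lutz, Martel, Schneider, and Wolter on (deductive) conservative extensions. The problem is undecidable in every fragment of first-order logic that contains the two-variable fragment FO$^2$ or the three-variable guarded fragment GF$^3$, and it is 2\ExpTime-complete in the two-variable guarded fragment GF$^2$. Our upper bound rests on type elimination and a B\"uchi game. It needs no bounded bisimulations, saturated models, or two-way alternating automata.
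\end{abstract}

\section{Introduction}

A sentence $\vp_1\wedge\vp_2$ is a conservative extension of $\vp_1$ if it has no new consequences in the signature of $\vp_1$. The notion makes precise what it means to add to a theory or an ontology without disturbing it, and it is decidable in many modal and description logics~\cite{GLW,LW}. Jung, Lutz, Martel, Schneider, and Wolter~\cite{JLMSW} determined what happens in the standard first-order generalizations of these logics:
\begin{enumerate}
\item conservative extensions are undecidable in every fragment of first-order logic (FO) that contains FO$^2$ or GF$^3$;
\item they are 2\ExpTime-complete in GF$^2$, and the running time need only be double exponential in the size of $\vp_2$.
\end{enumerate}
The same holds for the related problems of $\Sigma$-entailment, strong $\Sigma$-entailment, and $\Sigma$-inseparability. The aim of this paper is to prove all of this in a simpler way.

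The difficult part is the upper bound. In GF$^2$, conservative extensions cannot be characterized by bisimulations alone: one needs $k$-bounded bisimulations for every $k$. The proof in~\cite{JLMSW} removes the quantifier over $k$ through a chain of three characterizations. These use $\omega$-saturated models, limits of regular forests, a pumping argument, and bisimulations that are cut off at markers. The last characterization is implemented by a two-way alternating automaton with some forty transition rules. We know of no other proof; see also the thesis~\cite{Martel}. Later work on Horn description logics and existential rules faces the same obstacle in the form of bounded homomorphisms, and it too relies on two-way automata~\cite{JLMS,JLM}.

We look instead at the reason why a given model $\Amf$ of $\vp_1$ can be told apart from all models of $\vp_2$. The reason is that type elimination, run on pairs of an element of $\Amf$ and a type for $\vp_2$, removes every pair in finitely many rounds. If we record at each element the times at which its pairs are removed, then the correctness of the elimination is expressed by one sentence of GF$^2$ with order comparisons. It remains to decide whether such a sentence has a model that uses only finitely many values. For this it suffices to prevent values from rising or falling for too long along a branch of a tree, which is a B\"uchi condition.

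We also shorten the lower bounds. Both undecidability results come from letting $\vp_2$ run a two-register machine, with no tiling problem and no encoding of faulty register updates. The proof of 2\ExpTime-hardness uses a single counter and no copies of previous configurations.

Several ingredients have a history. Type elimination is due to Pratt~\cite{Pratt}, and the normal form to Scott~\cite{Scott} and, for guarded logic, Gr\"adel~\cite{Graedel}. The closest precedent for the finite-value problem is Boja\'nczyk's work on two-way automata and finite graphs~\cite{Boj01,Boj02}, see also~\cite{BB}, where finite models are tied to trees with bounded progress measures. Representing values by order types and analysing forward and backward paths in the resulting constraint graph is familiar from logics with concrete domains~\cite{DD,LOS,DG}. The resets in our game are the breakpoint construction of Miyano and Hayashi~\cite{MH}. We use these ideas, but prove directly what we need from them. In the lower bounds we keep from~\cite{JLMSW} the general pattern of the reductions, the use of register machines and ternary guards, and the formula that detects an open grid cell. We also keep the idea, going back to~\cite{GLW}, of letting $\vp_2$ guess an error in a computation.

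\section{Preliminaries}\label{sect:prelim}

We follow the conventions of~\cite{JLMSW}. Equality is available, while function symbols and constants are not. FO$^2$ uses only the variables $x$ and $y$. In the guarded fragment GF~\cite{ABN}, quantifiers have the form $\exists\bar y(\gamma\wedge\theta)$ or $\forall\bar y(\gamma\rightarrow\theta)$, where the \emph{guard} $\gamma$ is a relational atom or an equality that contains all free variables of $\theta$. GF$^k$ is its $k$-variable fragment. In FO$^2$ and GF$^2$, predicates are unary or binary. We omit guards $x=x$, and we write $\theta(y)$ for the result of swapping $x$ and $y$ in $\theta(x)$. A \emph{signature} is a finite set of predicates, and $\sig(\vp)$ is the signature of $\vp$.

\begin{definition}
Let $F$ be a fragment of FO, $\vp_1,\vp_2$ $F$-sentences, and $\Sigma$ a signature.
\begin{enumerate}
\item $\vp_1$ \emph{$\Sigma$-entails} $\vp_2$ if every $F$-sentence over $\Sigma$ that follows from $\vp_2$ also follows from~$\vp_1$.
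\item $\vp_1$ \emph{strongly $\Sigma$-entails} $\vp_2$ if it $\Sigma'$-entails $\vp_2$ whenever $\Sigma'\cap\sig(\vp_2)\subseteq\Sigma$.
\item $\vp_1$ and $\vp_2$ are \emph{$\Sigma$-inseparable} if each $\Sigma$-entails the other.
\item $\vp_1\wedge\vp_2$ is a \emph{conservative extension} of $\vp_1$ if $\vp_1$ $\sig(\vp_1)$-entails $\vp_1\wedge\vp_2$.
\end{enumerate}
\end{definition}

We refer to the associated decision problems as \emph{the four problems}. If $F$ is closed under negation, then $\Sigma$-entailment fails iff there is an $F$-sentence $\psi$ over $\Sigma$ such that $\vp_1\wedge\psi$ is satisfiable and $\vp_2\wedge\psi$ is not.

In each of our lower bounds we construct $\vp_1$ and $\vp_2$ such that, for $\Sigma=\sig(\vp_1)$, one of the following holds:
\begin{itemize}
\item the pair is \emph{expandable}: every $\Sigma$-structure that satisfies $\vp_1$ expands to a model of $\vp_2$;
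\item the pair has a \emph{witness}: a sentence $\psi$ over $\Sigma$ such that $\vp_1\wedge\psi$ is satisfiable and $\vp_1\wedge\vp_2\wedge\psi$ is not.
\end{itemize}
In the first case $\vp_1$ strongly $\Sigma$-entails $\vp_1\wedge\vp_2$, so all four problems have a positive answer for $\vp_1$ and $\vp_1\wedge\vp_2$, whatever the fragment. In the second case all four have a negative answer in every fragment that contains $\neg\psi$. One reduction thus covers all four problems and all larger fragments.

We use four classical results without proof.
\begin{enumerate}
\item It is undecidable whether a two-register machine halts when started with empty registers~\cite{Minsky}.
\item Alternating exponential space equals 2\ExpTime~\cite{CKS}.
\item Every satisfiable FO$^2$-sentence has a finite model~\cite{Mortimer,GKV}.
\item In a B\"uchi game on a finite graph, the winner from each position can be computed in polynomial time and has a positional winning strategy~\cite{GTW}.
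\end{enumerate}

\section{Undecidability}\label{sect:undec}

A \emph{two-register machine} $M$ has states $0,\dots,\ell$ and an instruction $I_i$ for each $i<\ell$. The instruction $+(p,j)$ increments register $p\in\{1,2\}$ and moves to state $j$. The instruction $-(p,j,k)$ moves to $j$ if register $p$ is zero, and otherwise decrements it and moves to $k$. Configurations are triples $(i,m,n)$ of a state and two register values. The computation of $M$ starts in $(0,0,0)$, and $M$ \emph{halts} if it reaches state $\ell$. In that case we fix a number $K$ larger than all register values that occur.

We begin with GF$^3$. The sentence
\[
\vp_1=\exists x(Zx\wedge\exists y\,Rxy)\wedge\forall xy\big(Rxy\rightarrow(\neg Zy\wedge\exists x\,Ryx)\big)
\]
supplies a number line, and $\vp_2$ says that $M$ can run on it forever. It uses binary predicates $Q_0,\dots,Q_\ell$ and a ternary predicate $G$, and is the conjunction of $\exists xy(Q_0xy\wedge Zx\wedge Zy)$, $\neg\exists xy\,Q_\ell xy$, and
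\[
\begin{array}{ll}
\forall xy\big(Q_ixy\rightarrow\exists z(Gxyz\wedge Rxz\wedge Q_jzy)\big) & \text{if } I_i=+(1,j),\\[1mm]
\forall xy\big(Q_ixy\rightarrow(Zx\wedge Q_jxy)\vee(\neg Zx\wedge\exists z(Gxyz\wedge Rzx\wedge Q_kzy))\big) & \text{if } I_i=-(1,j,k),
\end{array}
\]
together with the symmetric sentences for register~2, which act on the second argument.

\begin{lemma}\label{lem:gf3}
If $M$ does not halt, then $\vp_1,\vp_2$ is expandable. If $M$ halts, then there is a witness in GF$^2$.
\end{lemma}
\begin{proof}
Suppose $M$ does not halt. Every model of $\vp_1$ has an $R$-path $a_0,a_1,\dots$, possibly with repetitions, such that $Za_n$ holds iff $n=0$. Make $G$ true everywhere, and let $Q_i$ consist of the pairs $(a_m,a_n)$ such that $(i,m,n)$ occurs in the computation. This satisfies $\vp_2$.

Suppose $M$ halts. Set
\[
L_0(x)=Zx,\qquad L_{n+1}(x)=\neg Zx\wedge\forall y(Ryx\rightarrow L_n(y)),
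\]
and let $\psi=\bigwedge_{n<K}\forall xy(Rxy\rightarrow(L_n(x)\rightarrow L_{n+1}(y)))$. In $\Nbb$, with $R$ the successor relation and $Z=\{0\}$, the formula $L_n$ defines $\{n\}$. So $\vp_1\wedge\psi$ is satisfiable. Now take a model of $\vp_2\wedge\psi$, and an element that satisfies $L_n$ with $n<K$. It is in $Z$ iff $n=0$, its $R$-successors satisfy $L_{n+1}$, and if $n>0$ its $R$-predecessors satisfy $L_{n-1}$. By induction along the computation, for each configuration $(i,m,n)$ there is thus a pair $(a,b)$ in $Q_i$ with $L_m(a)$ and $L_n(b)$. Hence $Q_\ell$ is non-empty, a contradiction.
\end{proof}

In FO$^2$ we store both registers in one point of a grid. Let $\vp_1$ be the conjunction of $\exists x(Z_1x\wedge Z_2x)$ and, for $p\in\{1,2\}$,
\[
\forall x\exists y\,R_pxy\ \wedge\ \forall xy\big(R_pxy\rightarrow(\neg Z_py\wedge(Z_{3-p}x\leftrightarrow Z_{3-p}y))\big).
\]
A structure is \emph{confluent} if, whenever $R_1ab$ and $R_2ac$, there is a $d$ with $R_2bd$ and $R_1cd$. The sentence
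\[
\delta=\exists x\big(\exists y(R_1xy\wedge\forall x(R_2yx\rightarrow Px))\wedge\exists y(R_2xy\wedge\forall x(R_1yx\rightarrow\neg Px))\big)
\]
can be satisfied by a choice of $P$ iff the structure is not confluent. Let $\vp_2=\delta\vee\chi$, where $\chi$ is the conjunction of $\exists x(Q_0x\wedge Z_1x\wedge Z_2x)$, $\neg\exists x\,Q_\ell x$, and
\[
\begin{array}{ll}
\forall x\big(Q_ix\rightarrow\exists y(R_pxy\wedge Q_jy)\big) & \text{if } I_i=+(p,j),\\[1mm]
\forall x\big(Q_ix\rightarrow(Z_px\wedge Q_jx)\vee(\neg Z_px\wedge\exists y(R_pyx\wedge Q_ky))\big) & \text{if } I_i=-(p,j,k).
\end{array}
\]

\begin{lemma}\label{lem:fo2}
If $M$ does not halt, then $\vp_1,\vp_2$ is expandable. If $M$ halts, then there is a witness in FO$^2$.
\end{lemma}
\begin{proof}
Suppose $M$ does not halt, and take a model of $\vp_1$. If it is not confluent, we can satisfy $\delta$. Otherwise choose an $R_1$-path and an $R_2$-path from an element $a_{0,0}$ of $Z_1\cap Z_2$. By confluence they extend to a family $(a_{m,n})_{m,n\in\Nbb}$ with $R_1a_{m,n}a_{m+1,n}$ and $R_2a_{m,n}a_{m,n+1}$. By $\vp_1$, the element $a_{m,n}$ is in $Z_1$ iff $m=0$ and in $Z_2$ iff $n=0$. We satisfy $\chi$ by putting $a_{m,n}$ into $Q_i$ whenever $(i,m,n)$ occurs in the computation.

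Suppose $M$ halts. Let $\Gmf$ have domain $\{0,\dots,K\}^2$, let $Z_p$ hold where coordinate $p$ is zero, and let $R_p$ replace coordinate $p$, say $n$, by $\min(n+1,K)$. Then $\Gmf$ is a confluent model of $\vp_1$. For $n<K$, the formula $L_n$, written with $R_p$ and $Z_p$, says in $\Gmf$ that coordinate $p$ is $n$. So each element $u$ of $\Gmf$ is defined by a Boolean combination $\pi_u(x)$ of such formulas. Let $\psi$ say that the $\pi_u$ partition the domain into non-empty classes and that, for $p\in\{1,2\}$,
\[
\forall x\Big(Z_px\leftrightarrow\bigvee_{u\in Z_p^\Gmf}\pi_u(x)\Big)\wedge
\forall xy\Big(R_pxy\leftrightarrow\bigvee_{(u,v)\in R_p^\Gmf}(\pi_u(x)\wedge\pi_v(y))\Big).
\]
Then $\Gmf\models\psi$. Every model of $\psi$ inherits confluence from $\Gmf$ and so falsifies $\delta$. If it satisfied $\chi$, then by induction each configuration $(i,m,n)$ of the computation would give an element of $Q_i$ in class $(m,n)$. This is impossible for $i=\ell$.
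\end{proof}

Lemmas~\ref{lem:gf3} and~\ref{lem:fo2} give the first result. Neither reduction needs equality.

\begin{theorem}\label{thm:undec}
The four problems are undecidable in every fragment of FO that contains GF$^3$ or FO$^2$.
\end{theorem}

\section{Characterization}\label{sect:char}

We now turn to GF$^2$ and characterize $\Sigma$-entailment by type elimination. Types and tree models will be needed again in Section~\ref{sect:upper} for a slightly richer logic, so we introduce them for that logic right away.

A \emph{rank term} is $f(x)$, $f(y)$, or $c$, where $f$ is a \emph{rank function} and $c$ a \emph{rank constant}. A structure interprets $f$ as a map from its domain to $\Qbb$ and $c$ as a rational. It is \emph{finite-valued} if only finitely many rationals occur as values. \emph{Ranked sentences} use the variables $x$ and $y$. They are built from literals and unnegated \emph{comparisons} $s<s'$ of rank terms by $\wedge$, $\vee$, arbitrary existential quantification, and guarded universal quantification. Comparisons cannot be guards. Every GF$^2$-sentence in negation normal form is a ranked sentence.

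Let $\near(x,y)$ be the disjunction of $x=y$ and all atoms $Rxy$ and $Ryx$ for the binary predicates $R$ of the sentence at hand.

\begin{lemma}\label{lem:nf}
From a ranked sentence $\vp$ one can compute in polynomial time a sentence
\[
\vp^*=\forall x\forall y(\near(x,y)\rightarrow\alpha)\wedge\bigwedge_{i=1}^m\forall x\exists y\,\beta_i
\]
such that the models of $\vp$ are exactly the reducts of the models of $\vp^*$. Here $\alpha$ and the $\beta_i$ are quantifier-free, contain comparisons only positively, and use $O(|\vp|)$ new nullary and unary predicates.
\end{lemma}
\begin{proof}
Split each $\exists xy$ into two quantifiers. Repeatedly replace an innermost quantified subformula $\chi$ by a new atom $P\bar z$, where $\bar z$ lists the free variables of $\chi$ (at most one), and add the conjunct $\forall\bar z(P\bar z\rightarrow\chi)$. Since $\chi$ occurs positively, the reducts of the models stay the same. For existential $\chi$, the new conjunct can be written as $\forall x\exists y\,\beta$. For $\chi=\forall\bar y(\gamma\rightarrow\theta)$, it is equivalent to $\forall x\forall y(\gamma\rightarrow(P\bar z\rightarrow\theta))$. This matrix either has only one variable or is true whenever $\near(x,y)$ fails, so it can be made a conjunct of $\alpha$. So can the quantifier-free sentence that remains at the end.
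\end{proof}

The new predicates are always chosen to occur in no other sentence under consideration. A \emph{type} for $\vp^*$ records the truth values of all atoms and comparisons in $x$ in a one-element structure that satisfies the first conjunct of $\vp^*$. A \emph{link} does the same for $x$ and $y$, with $x\neq y$, in a two-element structure that satisfies the first conjunct. A link $\lambda$ determines a type for $x$, its \emph{source}, and a type for $y$, its \emph{target} $t_\lambda$. In a model of $\vp^*$, each element realizes a type and each pair of distinct elements realizes a link.

An index $i$ is a \emph{demand} of the type $t$ if $\beta_i(x,x)$ is false in $t$. We write $\Lambda_i(t)$ for the set of links with source $t$ that satisfy $\beta_i$. Types and links can be enumerated in exponential time, since rank values between $1$ and the number of rank terms suffice. If $\vp$ has no rank terms, there are $2^{O(|\vp|)}$ of them.

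\begin{lemma}\label{lem:tree}
Let each node of a rooted tree carry a type, and let each edge carry a link from the type of the parent to the type of the child. Suppose that for each node of type $t$ and each demand $i$ of $t$, some edge to a child carries a link in $\Lambda_i(t)$. Then $\vp^*$ has a model on the nodes that realizes these types and links, and in which $\near$ holds only between equal or adjacent nodes.
\end{lemma}
\begin{proof}
Interpret the predicates as the types and links prescribe, with no atoms between distinct non-adjacent nodes. The nullary predicates are well defined because the tree is connected. Choose rank values for the constants and the root, and then work downwards. Since $\Qbb$ is dense and has no endpoints, any values that realize the source of a link extend to values that realize the link. The first conjunct of $\vp^*$ holds by the definition of types and links. Each $\beta_i$ is witnessed by the node itself or by a child.
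\end{proof}

We also need a functional form of invariance under guarded bisimulation. Fix a signature $\Gamma$ and structures $\Amf$, $\Bmf$ with domains $A$, $B$. A map $h:B\to A$ is \emph{faithful} on $(b,b')$ if $(b,b')$ and $(h(b),h(b'))$ satisfy the same $\Gamma$-atoms and equalities in $x$ and $y$.

\begin{lemma}\label{lem:cover}
$\Amf$ and $\Bmf$ satisfy the same GF$^2$-sentences over $\Gamma$ if there is an $h:B\to A$ such that
\begin{enumerate}
\item $h$ is faithful on $(b,b')$ whenever $b=b'$ or a $\Gamma$-atom connects $b$ and $b'$;
\item for all $b\in B$ and $a\in A$, there is a $b'$ such that $h(b')=a$ and $h$ is faithful on $(b,b')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, a formula has the same truth value at a pair and at its image whenever $h$ is faithful on the pair. Only guarded existential quantifiers need an argument. A witness in $\Bmf$ gives a pair that satisfies the guard, which we take to be diagonal if the guard has one variable. By Point~1, its image is a witness in $\Amf$. A witness in $\Amf$ lifts to $\Bmf$ by Point~2, applied twice if both variables are quantified.
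\end{proof}

Now fix GF$^2$-sentences $\vp_1,\vp_2$ and a signature $\Sigma$, and set $\Sigma_0=\Sigma\cap\sig(\vp_2)$. Types and links are those for $\vp_2^*$, and $T$ is the set of types. Let $\hat t(x)$ be the conjunction of the $\Sigma_0$-literals true in $t$, including those of the form $Rxx$ or $\neg Rxx$.

A \emph{label} is a set of atoms $Rxy$ and $Ryx$ with $R\in\Sigma_0$. The label of a link, or of a pair of distinct elements, is the set of such atoms that it satisfies. We write $e_\lambda$ for the label of $\lambda$, and $\Lambda(t,e)$ for the set of links with source $t$ and label $e$. For $e\neq\emptyset$, let $\varepsilon_e(x,y)$ be the quantifier-free formula saying that $x\neq y$ and $(x,y)$ has label $e$. Let $\varepsilon_\emptyset$ be \emph{true}. We write $a\to_ea'$ if $\varepsilon_e(a,a')$ holds. Thus $\to_\emptyset$ relates all elements, which reflects that a step along a link without $\Sigma_0$-atoms may lead anywhere.

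\begin{definition}\label{def:ref}
Let $\Amf$ be a structure that interprets $\Sigma_0$, and let $\Omega\subseteq A\times T$. A pair $(a,t)$ is \emph{excluded by $\Omega$} if one of the following holds:
\begin{itemize}
\item[(E1)] $a$ does not satisfy $\hat t$;
\item[(E2)] there are $e$ and $a'$ with $a\to_ea'$ such that $(a',t_\lambda)\in\Omega$ for all $\lambda\in\Lambda(t,e)$;
\item[(E3)] $t$ has a demand $i$ such that $(a',t_\lambda)\in\Omega$ for all $\lambda\in\Lambda_i(t)$ and all $a'$ with $a\to_{e_\lambda}a'$.
\end{itemize}
A \emph{refutation} on $\Amf$ is a map $\rho:A\times T\to\Qbb$ with finite range such that every pair is excluded by the set of pairs of smaller value.
\end{definition}

Informally, (E2) says that $\Amf$ has a step that $t$ cannot match, and (E3) says that $t$ needs a step that $\Amf$ cannot match. Exclusion is monotone in $\Omega$.

\begin{example}
The finiteness of the range matters. Following~\cite{JLMSW}, let $\Sigma=\{R\}$, $\vp_1=\forall x\exists y\,Rxy$, and $\vp_2=\exists x\,Px\wedge\forall x(Px\rightarrow\exists y(Ryx\wedge Py))$. On $\Nbb$ with the successor relation, the pairs that place $P$ at $n$ are eliminated after about $n$ rounds, and once all of these are gone the remaining pairs follow. Nevertheless $\vp_1$ $\Sigma$-entails $\vp_2$, because every finite model of $\vp_1$ has a cycle and so expands to a model of $\vp_2$.
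\end{example}

\begin{theorem}\label{thm:char}
The following are equivalent in GF$^2$:
\begin{enumerate}
\item $\vp_1$ does not $\Sigma$-entail $\vp_2$;
\item $\vp_1$ does not strongly $\Sigma$-entail $\vp_2$;
\item there is a refutation on some model of $\vp_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
``$1\Rightarrow2$'' is immediate.

\smallskip
``$2\Rightarrow3$''. Let $\psi$ be a GF$^2$-sentence with $\sig(\psi)\cap\sig(\vp_2)\subseteq\Sigma_0$ such that $\vp_1\wedge\psi$ is satisfiable and $\vp_2\wedge\psi$ is not. Take a finite model $\Amf$ of $\vp_1\wedge\psi$ that also interprets $\Sigma_0$. Starting from $\Omega=\emptyset$, add pairs excluded by $\Omega$, one at a time, for as long as possible. If all pairs are added, their order is a refutation. So assume that some pairs \emph{survive}. None of them is excluded by the final $\Omega$.

Build a tree whose root carries a surviving pair. A node that carries $(a,t)$ gets one child for each link $\lambda$ with source $t$ and each $a'$ such that $a\to_{e_\lambda}a'$ and $(a',t_\lambda)$ survives. The child carries $(a',t_\lambda)$ and the edge carries $\lambda$. Since (E3) fails for surviving pairs, Lemma~\ref{lem:tree} turns this tree into a model $\Bmf$ of $\vp_2$. Let $h$ send each node to the element of $A$ that it carries.

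Call an edge from $b$ to a child $b'$ \emph{exact} if $h(b)\neq h(b')$ and $(h(b),h(b'))$ has the same label as the link on the edge. Every edge with a non-empty label is exact. Let $\Gamma=\Sigma_0\cup\sig(\psi)$. The predicates in $\Gamma\setminus\Sigma_0$ do not occur in $\vp_2$. We interpret them in $\Bmf$ by copying from $\Amf$ along $h$ on single nodes and on exact edges, and make them false on all other pairs.

Since (E1) fails, $h$ is faithful on diagonal pairs, and hence also on exact edges. This gives Point~1 of Lemma~\ref{lem:cover}. For Point~2, take $b'=b$ if $a=h(b)$. Otherwise let $e$ be the label of $(h(b),a)$. Then $h(b)\to_ea$, and since (E2) fails, $b$ has a child $b'$ with $h(b')=a$ whose link has label $e$. This edge is exact. By Lemma~\ref{lem:cover}, $\Bmf\models\vp_2\wedge\psi$, a contradiction.

\smallskip
``$3\Rightarrow1$''. In any structure, let $\Omega_0=\emptyset$ and let $\Omega_{k+1}$ be the set of pairs excluded by $\Omega_k$. The set $\{a\mid(a,t)\in\Omega_k\}$ is defined by $\theta_t^k(x)$, where $\theta^0_t$ is \emph{false} and
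\[
\theta_t^{k+1}(x)=\neg\hat t(x)\ \vee\ \bigvee_e\exists y\Big(\varepsilon_e\wedge\!\!\bigwedge_{\lambda\in\Lambda(t,e)}\!\!\theta^k_{t_\lambda}(y)\Big)\ \vee\ \bigvee_i\bigwedge_{\lambda\in\Lambda_i(t)}\!\forall y\big(\varepsilon_{e_\lambda}\rightarrow\theta^k_{t_\lambda}(y)\big).
\]
Here $i$ ranges over the demands of $t$. These are GF$^2$-formulas over $\Sigma_0$: each quantifier can be guarded by an atom of its label, or by $y=y$ if the label is empty.

Suppose a model of $\vp_1$ has a refutation with $k$ values. By induction and monotonicity, the pairs with one of the $j$ smallest values are in $\Omega_j$. The model therefore satisfies $\psi=\forall x\bigwedge_{t\in T}\theta_t^k(x)$.

It remains to show that no model $\Bmf$ of $\vp_2^*$ satisfies $\psi$. We show by induction on $j$ that $(b,t)\notin\Omega_j$ whenever $b$ has type $t$ in $\Bmf$. Clearly (E1) fails. For (E2), let $b\to_eb'$. It suffices to find a link in $\Lambda(t,e)$ whose target is the type of $b'$. If $e\neq\emptyset$, take the link of $(b,b')$. If $e=\emptyset$, put the two types side by side with no atoms between them; this is a link because $\near(x,y)$ is false in it. For (E3), each demand $i$ of $t$ has a witness $b'\neq b$. The link $\lambda$ of $(b,b')$ is in $\Lambda_i(t)$, its target is the type of $b'$, and $b\to_{e_\lambda}b'$. So (E3) fails as well.
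\end{proof}

In particular, $\Sigma$-entailment and strong $\Sigma$-entailment coincide in GF$^2$. In~\cite{JLMSW}, this is derived from Craig interpolation~\cite{HM}.

\section{Decidability and Complexity}\label{sect:upper}

Definition~\ref{def:ref} can be written down as a ranked sentence. For each $t\in T$, take a rank function $f_t$, which stands for $\rho(\cdot,t)$, and a rank constant $c_t$, which bounds $f_t$ from above. Let $\rf$ be
\[
\forall x\bigwedge_{t\in T}\bigg(f_t(x)<c_t\ \wedge\ \Big(\neg\hat t(x)\vee\bigvee_e\exists y\big(\varepsilon_e\wedge\!\!\bigwedge_{\lambda\in\Lambda(t,e)}\!\!f_{t_\lambda}(y)<f_t(x)\big)\vee\bigvee_i\bigwedge_{\lambda\in\Lambda_i(t)}\!\!\eta_\lambda(x)\Big)\bigg),
\]
where $i$ ranges over the demands of $t$ and, for a link $\lambda$ with source $t$,
\[
\eta_\lambda(x)=\begin{cases}
\forall y\big(\varepsilon_{e_\lambda}\rightarrow f_{t_\lambda}(y)<f_t(x)\big)&\text{if }e_\lambda\neq\emptyset,\\
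c_{t_\lambda}<f_t(x)&\text{if }e_\lambda=\emptyset.
\end{cases}
\]
In the first case, the quantifier can be guarded by an atom of $e_\lambda$. The sentence $\rf$ can be computed in time $2^{O(|\vp_2|)}$.

\begin{lemma}\label{lem:red}
$\vp_1$ does not $\Sigma$-entail $\vp_2$ iff $\vp_1\wedge\rf$ has a finite-valued model.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm:char}. In a finite-valued model of $\rf$, the map $\rho(a,t)=f_t(a)$ is a refutation. Conversely, given a refutation $\rho$, we may assume that its values are integers. Then $f_t(a)=\rho(a,t)$ and $c_t=\frac12+\max_a\rho(a,t)$ satisfy $\rf$.
\end{proof}

What is left is a satisfiability problem that no longer mentions $\Sigma$-entailment.

\begin{theorem}\label{thm:finval}
It is decidable in \ExpTime\ whether a ranked sentence has a finite-valued model.
\end{theorem}
\begin{proof}
Let $\vp^*$ be the normal form of the input, with $m$ existential conjuncts, and let $\Phi$ be its set of rank functions. Two players, Builder and Challenger, trace a branch of a tree model. A \emph{position} is a triple $(t,X,Y)$ with $t$ a type for $\vp^*$ and $X,Y\subseteq\Phi$. It is a \emph{reset} if $X=Y=\emptyset$. In a round played from $(t,X,Y)$, Challenger picks a demand $i$ of $t$ and Builder picks a link $\lambda\in\Lambda_i(t)$. The next position is $(t_\lambda,\Phi,\Phi)$ if the current one is a reset. Otherwise it is $(t_\lambda,X',Y')$, where
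\begin{align*}
X'&=\{g\in\Phi\mid f(x)<g(y)\text{ holds in }\lambda\text{ for some }f\in X\},\\
Y'&=\{g\in\Phi\mid g(y)<f(x)\text{ holds in }\lambda\text{ for some }f\in Y\}.
\end{align*}
Thus $X$ and $Y$ track the rising and the falling sequences of values that began right after the last reset. A player who cannot move loses, and Builder wins an infinite play iff it has infinitely many resets. This is a B\"uchi game of exponential size. It suffices to show that $\vp^*$ has a finite-valued model iff Builder wins from some position.

\smallskip
``$\Rightarrow$''. Take a model with $k$ values. Builder starts from $(t,\emptyset,\emptyset)$, with $t$ the type of some element, and walks through the model. She answers each demand by moving to a witness and playing the link that leads there. If a reset is followed by $j$ consecutive positions that are not resets, then the model contains a strictly monotone sequence of $j$ values. Hence $j\leq k$, and Builder wins.

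\smallskip
``$\Leftarrow$''. Let $N$ be the number of positions. Unfold a positional winning strategy into a tree, in which each node carries a position and has one child per demand. Lemma~\ref{lem:tree} turns this tree into a model of $\vp^*$. It may use infinitely many values, and we show in three steps how to replace them.

\smallskip
\emph{Step 1: monotone sequences along a branch are short.} Among any $N+1$ consecutive nodes of a branch there is a reset. Otherwise a position would repeat with no reset in between, and Challenger would win by repeating that loop forever.

A \emph{thread} of length $n$ is a strictly monotone sequence $f_0(v_0),\dots,f_n(v_n)$ in which each $f_l$ is in $\Phi$ and each $v_{l+1}$ is a child of $v_l$. We claim that $n\leq 2N$. If not, then $v_j$ is a reset for some $j\leq N$, so $X=Y=\Phi$ at $v_{j+1}$. By induction, for all $l>j$ we have $f_l\in X$ at $v_l$ if the thread rises, and $f_l\in Y$ at $v_l$ if it falls. So none of the $n-j\geq N+1$ nodes $v_{j+1},\dots,v_n$ is a reset, a contradiction.

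\smallskip
\emph{Step 2: all descending paths are short.} Consider the directed graph whose vertices are the rank constants and the pairs $(v,f)$ of a node and a rank function, the latter having the value $f(v)$. Draw an arc from a vertex to a vertex of strictly smaller value if one of the two is a constant, or if their nodes are equal or adjacent. No path repeats a vertex.

Take a path from $(v,f)$ to $(w,g)$ that avoids the constants. Its nodes form a walk in the tree. This walk visits every node of the simple path from $v$ to $w$, and the first visits occur in order. The values at these first visits strictly decrease. The simple path goes up to a common ancestor and then down, so it gives two threads, the first of them read backwards. By Step~1, the distance from $v$ to $w$ is at most $4N$.

A path that avoids the constants therefore stays within distance $4N$ of its first node. Since nodes have at most $m+1$ neighbours, it has at most $|\Phi|(m+2)^{4N}$ vertices. An arbitrary path visits each constant at most once. Hence there is a common bound on the lengths of all paths.

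\smallskip
\emph{Step 3: new values.} Give each vertex, as its new value, the length of the longest path that starts in it. By Step~2 the resulting structure is finite-valued. Values still decrease strictly along arcs, so every comparison that was true at a pair of equal or adjacent nodes remains true. Only such pairs satisfy $\near$, and all the required witnesses are found in such pairs. As comparisons occur only positively in $\alpha$ and the $\beta_i$, we still have a model of $\vp^*$.
\end{proof}

\begin{theorem}\label{thm:upper}
In GF$^2$, $\Sigma$-entailment, strong $\Sigma$-entailment, and conservative extensions can be decided in time $2^{|\vp_1|^{O(1)}+2^{O(|\vp_2|)}}$, and $\Sigma$-inseparability is in \textnormal{2}\ExpTime.
\end{theorem}
\begin{proof}
For $\Sigma$-entailment, apply Theorem~\ref{thm:finval} to $\vp_1\wedge\rf$, which has size $O(|\vp_1|)+2^{O(|\vp_2|)}$, and use Lemma~\ref{lem:red}. Strong $\Sigma$-entailment is the same problem by Theorem~\ref{thm:char}, and $\Sigma$-inseparability takes two calls. Finally, $\vp_1\wedge\vp_2$ is a conservative extension of $\vp_1$ iff $\vp_1$ $\sig(\vp_1)$-entails $\vp_2$, because $\vp_1\wedge\vp_2\models\psi$ iff $\vp_2\models\vp_1\rightarrow\psi$.
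\end{proof}

This implies the bound $2^{2^{p(|\vp_2|\cdot\log|\vp_1|)}}$, with $p$ a polynomial, that is stated in~\cite{JLMSW}.

\medskip
We turn to the lower bound. Fix an alternating Turing machine $M$ with a 2\ExpTime-hard language that halts on all computation paths and, on input $w$, uses $2^n$ cells, with $n$ polynomial in $|w|$. We make the usual normalizations. Configurations are words of length $2^n$ over an alphabet $\Delta$ of tape symbols and state--symbol pairs. They begin and end with a marker $\#$ that is never scanned. Each configuration has a $0$-successor and a $1$-successor, and halting configurations are their own successors. For $d\in\{0,1\}$ there is a map $s_d:\Delta^3\to\Delta$, with $s_d(a,\#,c)=\#$, that gives each inner letter of the $d$-successor from the old letters at that position and its two neighbours.

The sentence $\vp_1$ uses a binary predicate $R$ and unary predicates $S_a$ for $a\in\Delta$, $C_1,\dots,C_n$, $D$, $U$, and $I$. The \emph{column} of an element is the number with binary digits $C_1,\dots,C_n$. An $R$-edge is \emph{inner} if it does not start in the last column. We let $\vp_1$ say the following.
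\begin{enumerate}
\item Every element has an $R$-successor, and $R$-edges increment the column modulo $2^n$.
\item Every element carries exactly one letter $S_a$. It does not contain the rejecting state, and it is $\#$ in the first and last column.
\item Along inner edges, $D$ keeps its truth value, and $U$ and $I$ are passed on.
\item An element whose letter contains a universal state is in $U$. An element of $U$ in the last column has an $R$-successor in $D$ and one outside $D$.
\item Some element of column $0$ is in $I$, and every element of $I$ carries the letter that the initial configuration has in its column.
\end{enumerate}
This is a GF$^2$-sentence of polynomial size, since the initial configuration is blank in all but $|w|+O(1)$ positions. For $\tau=(a,b,c)\in\Delta^3$, set
\begin{align*}
W_\tau(x)&=\exists y(Ryx\wedge S_ay)\wedge S_bx\wedge\exists y(Rxy\wedge S_cy),\\
V_\tau(x)&=(\neg Dx\rightarrow S_{s_0(\tau)}x)\wedge(Dx\rightarrow S_{s_1(\tau)}x).
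\end{align*}
Let $\psi$ say that, for all $\tau$, every $R$-path of length $2^n$ that starts in $W_\tau$ ends in $V_\tau$. This is a GF$^2$-sentence with $2^n$ nested quantifiers, which the reduction does not have to write down. Instead, $\vp_2$ guesses a violation of $\psi$. It uses new unary predicates $P,B_1,\dots,B_n$ and the formula $H(x)=\bigwedge_i(C_ix\leftrightarrow\exists y\,B_iy)$, which selects one column:
\begin{align*}
\vp_2=\bigvee_{\tau\in\Delta^3}\Big(&\exists x\big(H(x)\wedge W_\tau(x)\wedge\exists y(Rxy\wedge Py)\big)\ \wedge\\[-2mm]
&\forall x\big(Px\rightarrow(H(x)\wedge\neg V_\tau(x))\vee(\neg H(x)\wedge\exists y(Rxy\wedge Py))\big)\Big).
\end{align*}

\begin{lemma}\label{lem:atm}
\begin{enumerate}
\item A model of $\vp_1$ expands to a model of $\vp_2$ iff it violates $\psi$.
\item $\vp_1\wedge\psi$ is satisfiable iff $M$ accepts $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
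For Point~1, let the path $a_0,\dots,a_{2^n}$ violate $\psi$ for $\tau$. Choose the $B_i$ so that $H$ selects the column of $a_0$, and let $P=\{a_1,\dots,a_{2^n}\}$. Among these elements only $a_{2^n}$ satisfies $H$, so the disjunct for $\tau$ holds. Conversely, suppose that disjunct holds. Start at an element given by its first conjunct and follow $P$. We first return to the selected column after exactly $2^n$ steps, and there $V_\tau$ fails.

For Point~2, suppose $M$ accepts $w$. Take an accepting computation tree and repeat its leaves forever. Replace each node by an $R$-path of $2^n$ elements that spells its configuration, and join the last element to the first element of each child. Let $D$ mark the $1$-successors, $U$ the universal configurations, and $I$ the root. This is a model of $\vp_1\wedge\psi$.

Conversely, take a model of $\vp_1\wedge\psi$. A \emph{row} is an $R$-path that runs once through the columns $0,\dots,2^n-1$. By Items~1, 3, and~5, some row spells the initial configuration. Suppose a row spells a configuration. Each $R$-successor of its last element starts a row on which $D$ has a constant truth value $d$. By $\psi$ and Item~2, that row spells the $d$-successor. At least one value of $d$ occurs, and by Items~3 and~4 both do if the configuration is universal. No row spells a rejecting configuration and all computation paths halt, so $M$ accepts $w$.
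\end{proof}

By Lemma~\ref{lem:atm}, $\psi$ is a witness if $M$ accepts $w$, and $\vp_1,\vp_2$ is expandable otherwise. Since 2\ExpTime\ is closed under complement, we obtain the matching lower bound.

\begin{theorem}\label{thm:lower}
The four problems are \textnormal{2}\ExpTime-hard in every fragment of FO that contains GF$^2$.
\end{theorem}

\section{Conclusion}

Theorems~\ref{thm:undec}, \ref{thm:upper}, and~\ref{thm:lower} recover the undecidability and complexity theorems of~\cite{JLMSW} in full. We have not reproved the bisimulation characterizations of that paper, which are no longer needed for these theorems, nor its side remark on $\mathcal{ALC}$-TBoxes. In our proof, the unbounded family of bounded bisimulations is replaced by the requirement that an elimination order has finitely many levels, and the two-way nature of GF$^2$ is dealt with by the fact that a simple path in a tree changes direction at most once. It would be interesting to see whether the same approach settles the extensions of GF$^2$ by counting or transitivity that are proposed in~\cite{JLMSW}.

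\end{document}
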